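# Transmission spaces are weighted Sobolev spaces: a short proof of Grubb's structure theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Grubb recently showed that the solution space of the fractional Dirichlet problem on a $C^{1+\tau}$ domain is the direct sum of a space of full regularity and $d^a$ times a Poisson lifting of boundary values. We give a short proof that treats Bessel-potential and Hölder–Zygmund spaces together. We describe the space by conditions on ordinary derivatives of $u/d^a$, so that localization and change of coordinates reduce to the chain rule. The same description gives Grubb's gradient estimates.

## 1. Introduction

### Setting

Fix $0<a<1$ and $1<q\le\infty$. Write $X^\lambda=H^\lambda_q(\mathbb R^n)$ if $q<\infty$ and $X^\lambda=C_*^\lambda(\mathbb R^n)$ if $q=\infty$, and put $B^\lambda=B^\lambda_{qq}$. The space $\overline X^\lambda(\Omega)$ consists of restrictions to $\Omega$, and $\dot X^\lambda(\overline\Omega)$ of the elements supported in $\overline\Omega$. When the set is omitted from these two symbols, it is $\mathbb H=\{x_n>0\}$. The trace is $\gamma_0$, and $e^+$ is extension by zero. Put
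$$A=(1-\Delta_{x'})^{1/2},\qquad \Xi=A+\partial_n,\qquad K_0\varphi=e^{-x_nA}\varphi .$$
**Throughout, $r=t-a$.** For $r>\frac1q-1$, the transmission space over $\mathbb H$ is
$$X^{a(t)}=\Xi^{-a}e^+\overline X^{r}.$$

Let $\Omega$ be a bounded $C^{1+\tau}$ domain, $\tau\ge1$. Let $d\in C^{1+\tau}(\overline\Omega)$ be positive in $\Omega$ and equal to $\operatorname{dist}(\cdot,\partial\Omega)$ near $\partial\Omega$. A *chart* is a map $\kappa(x)=(x',x_n-\zeta(x'))$, in suitable Cartesian coordinates on an open set $U$, with $\zeta\in C^{1+\tau}$ and $\Omega\cap U=\{x\in U:\kappa_n(x)>0\}$.

As in [AG, G26], $u\in X^{a(t)}(\overline\Omega)$ means that $u\in X^t_{\rm loc}(\Omega)$ and that every boundary point has a chart and a cutoff $\chi\in C_c^\infty(U)$, equal to 1 near the point, with $(\chi u)\circ\kappa^{-1}\in X^{a(t)}$. The norm is defined through a finite cover.

Choose finitely many charts $\kappa_i$ and $\chi_i,\tilde\chi_i\in C_c^\infty(U_i)$, with $\sum\chi_i=1$ near $\partial\Omega$ and $\tilde\chi_i=1$ near $\operatorname{supp}\chi_i$. The weighted trace and the lifting of [G26] are
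$$\gamma_0^au=\Gamma(a+1)\gamma_0(u/d^a),\qquad K^a\psi=\frac{d^a}{\Gamma(a+1)}\sum_i\tilde\chi_i\,\big[K_0\big((\chi_i\psi)\circ\kappa_i^{-1}\big)\big]\circ\kappa_i .$$

### Results

**Theorem A (structure theorem).** *Let $\frac1q<r<1+\frac1q$ and $t<1+\tau$. Then $\gamma_0^a:X^{a(t)}(\overline\Omega)\to B^{r-1/q}(\partial\Omega)$ is bounded, with bounded right inverse $K^a$ and kernel $\dot X^t(\overline\Omega)$. Hence*
$$X^{a(t)}(\overline\Omega)=\dot X^t(\overline\Omega)\oplus K^aB^{r-1/q}(\partial\Omega),\tag{1}$$
*and the second component of $u$ is $K^a\gamma_0^au$. Moreover, with equivalent norms,*
$$X^{a(t)}(\overline\Omega)=\{u:\ u\text{ and }d^a\nabla(u/d^a)\text{ lie in }\dot X^{t-1}(\overline\Omega)\}.\tag{2}$$

With $t=2a+s$, (1) is the main theorem of [G26], Theorem 1.2 there, in both scales and in its full range. The method also gives the companion results.

**Theorem B.**

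(i) *If $\frac1q<r<\tau+\frac1q$ and $t<1+\tau$, then $X^{a(t)}(\overline\Omega)\subset d^ae^+\overline X^r(\Omega)$, and $\gamma_0^a:X^{a(t)}(\overline\Omega)\to B^{r-1/q}(\partial\Omega)$ is bounded with bounded right inverse $K^a$.*

(ii) *Let $s,\lambda\ge0$. Multiplication by $d^{-s}$ is bounded from $\dot X^{\lambda+s}(\overline\Omega)$ to $\dot X^\lambda(\overline\Omega)$ if $\lambda+s<1+\tau$. Multiplication by $d^s$ is bounded on $\dot X^\lambda(\overline\Omega)$ if $\lambda<1+\tau$.*

Let $P$ be $(-\Delta)^a$, or any classical, even, strongly elliptic pseudodifferential operator of order $2a$ with symbol $C^\tau$ in $x$. A *solution* is a function $u$, lying in $\dot H^a_p(\overline\Omega)$ for some $1<p<\infty$, with $Pu=f$ in $\Omega$.

**Theorem C.** *Let $a>\frac12$ and $0\le\nu<\tau-2a$. If $q=\infty$, assume that $\Omega$ and $P$ are smooth. For a solution with $f\in\overline X^\nu(\Omega)$, put $M=\|f\|_{\overline X^\nu(\Omega)}+\|u\|_{L_q}$. Then*
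$$\|d^{1-a}\nabla u\|_{\overline X^{2a-1+\nu}(\Omega)}\le CM,\tag{3}$$
$$\|d^{1-a+s}\nabla(u/d^a)\|_{\dot X^{s+\nu}(\overline\Omega)}\le CM\quad\text{if }0\le s\le 2a-1,\ \ \nu<1-a+\tfrac1q.\tag{4}$$
*For $q=\infty$ and finite $\tau$, the estimates hold with the smoothness on the left lowered by any $\varepsilon>0$, where $f$ is measured in $L_\infty$ if $\nu=0$. If solutions are unique, the term $\|u\|_{L_q}$ can be omitted.*

Theorems B and C contain Theorems 1.3, 1.5, 1.6 and Corollary 1.4 of [G26]. Theorem B(i) is Theorem 1.1 of [G26] with the added condition $r-\frac1q<\tau$. This condition is automatic in Theorem A, and whenever $a+\frac1q\ge1$. Section 7 shows that the statement is false without it.

### Earlier work and what is new

Transmission spaces go back to Hörmander. They were identified as the solution spaces by Grubb [G15, G14] on smooth domains, and by Abels and Grubb [AG] on $C^{1+\tau}$ domains. The decomposition (1) is due to Grubb: see [G19] for smooth domains, [G23] for the weighted trace on nonsmooth domains, and [G26] for the present form. Hölder gradient estimates for $(-\Delta)^a$ are due to Fall and Jarohs [FJ].

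The only proof of (1) on nonsmooth domains that I know is the one in [G26]. It imports the half-space decomposition from [G19] and a multiplication theorem for transmission spaces from [AG]. It proves a Hölder–Zygmund version of the latter using the calculus of pseudodifferential operators with nonsmooth symbols. Theorem B(ii) then takes three inductions, and the gradient estimates are proved separately for each component of (1) and each scale.

The new ingredient here is the description (2), with its higher-order form (6). It removes the nonlocal operator $\Xi^{-a}$ before any cutoff or change of variables is made, so no commutators or nonsmooth symbols arise. Theorems A and B use only the classical facts listed in Section 2. Theorem C also needs, as in [G26], the fact that solutions lie in transmission spaces.

Two ideas are borrowed and reproved. The dyadic rescaling in Lemma 1 is that of Krylov's weighted spaces [K] and Triebel's refined localization [T01, §5]. The splitting off of Poisson terms in Step 3 of Proposition 2 comes from [G15, G19].

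## 2. Classical facts

Put $I=(\frac1q-1,\frac1q)$. For (F1)–(F4), see [T83, T95].

**(F1)** The spaces $X^\lambda$, $\dot X^\lambda$, $\overline X^\lambda$ form interpolation scales, for the complex method if $q<\infty$ and for $(\cdot,\cdot)_{\theta,\infty}$ if $q=\infty$. The same method gives $X^{\theta N}$ from $(L_q,W_q^N)$ for integers $N\neq0$. For $N>0$, it gives $\dot X^{\theta N}$ from the subspaces supported in $\overline{\mathbb H}$. It commutes with weighted $\ell_q$-sums.

**(F2)** $f\in X^\lambda$ if and only if $f,\nabla f\in X^{\lambda-1}$, and likewise for $\overline X^\lambda$. Every $f\in X^\lambda$ can be written $f^0+\sum_i\partial_if^i$ with $\|f^i\|_{X^{\lambda+1}}\le C\|f\|_{X^\lambda}$ for $0\le i\le n$.

**(F3)** Functions in $C^\sigma$ multiply $X^\lambda$ for $|\lambda|<\sigma$. Diffeomorphisms of class $C^{1+\tau}$ preserve $X^\lambda_{\rm loc}$ for $-1<\lambda<1+\tau$. The same holds for $B^\lambda$.

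**(F4)** For $\lambda>\frac1q-1$, restriction $\dot X^\lambda\to\overline X^\lambda$ is injective. We treat it as an inclusion, and form products and derivatives in the interior. The trace $\gamma_0\partial_n^j:\overline X^\lambda\to B^{\lambda-j-1/q}$ is bounded for $j<\lambda-\frac1q$. If $\lambda-k\in I$ with $k\in\mathbb N_0$, then
$$\dot X^\lambda=\{f\in\overline X^\lambda:\gamma_0\partial_n^jf=0\text{ for }0\le j<k\}.$$
In particular, $\dot X^\lambda=\overline X^\lambda$ for $\lambda\in I$.

**(F5)** For all real $\lambda$ and $j\in\mathbb N_0$, the Poisson operator $x_n^jK_0$ maps $B^{\lambda-j-1/q}$ to $\overline X^\lambda$ [J]. The Fourier multiplier $\Xi^{-a}$ is an isomorphism $\dot X^\lambda\to\dot X^{\lambda+a}$ (see [G15, G14]).

**(F6)** $|x_n|^\lambda L_q\subset X^\lambda$ for $\frac1q-1<\lambda<0$. For $q<\infty$ this is the dual of Hardy's inequality of order $-\lambda<1/q'$ [T83, §2.8.6]. For $q=\infty$ it holds because $|x_n|^\lambda$ has mean $O(\varepsilon^\lambda)$ on balls of radius $\varepsilon$.

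Our Banach spaces embed continuously in distributions. By the closed graph theorem, all inclusions between them below come with norm estimates.

## 3. A multiplier lemma

**Lemma 1.** *Let $s\ge0$, $\sigma>0$ and $\sigma+s\ge1$. Let $m$ be a function on $\mathbb H$ with*
$$\|m(\varepsilon\,\cdot)\|_{C^\sigma(\{x_n>1\})}\le C\varepsilon^{-s}\qquad(0<\varepsilon\le1).$$
*Then $m\dot X^{\lambda+s}\subset\dot X^\lambda$ for $\frac1q-1<\lambda<\sigma$.*

*Proof.* By interpolation we may assume that $\lambda$ and $\lambda+s$ are nonzero. Take a real $\eta\in C_c^\infty((1,4))$ with $\sum_{j\in\mathbb Z}\eta(2^jy)^2=1$ for $y>0$, and regard it as a function of $x_n$. Define
$$Sw=\big(\eta\,w(2^{-j}\cdot)\big)_{j\ge0},\qquad R(f_j)=\sum_{j\ge0}(\eta f_j)(2^j\cdot).$$
Let $E^\mu$ be the space of sequences $(f_j)$ with $(2^{j(\mu-n/q)}\|f_j\|_{X^\mu})_j\in\ell_q$. We claim that
$$S:\dot X^\mu\to E^\mu\ \text{ and }\ R:E^\mu\to\dot X^\mu\ \text{ are bounded for }\mu>\tfrac1q-1,\ \mu\neq0.\tag{5}$$

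First replace $X^\mu$ by $W_q^N$, with $\mu=N\in\mathbb N_0$. The strips $\{1<2^jx_n<4\}$ have bounded overlap, so scaling shows that $R$ is bounded. It also bounds the norm of $Sw$ by $C\sum_{|\alpha|\le N}\|x_n^{|\alpha|-N}\partial^\alpha w\|_{L_q}$. For $w$ supported in $\overline{\mathbb H}$, this is at most $C\|w\|_{W^N_q}$ by the one-dimensional Hardy inequality. Interpolation gives (5) for $\mu>0$.

Now let $\mu<0$. Writing $w=w^0+\sum\partial_iw^i$ with $w^i\in L_q$, the same scaling bounds $S$ on $W_q^{-1}(\mathbb R^n)$. By interpolation, $S$ is bounded on $X^\mu$. For $R$, split each $f_j$ as in (F2):
$$R(f_j)=\sum_{i=1}^n\partial_iR(2^{-j}f_j^i)+\sum_{j\ge0}(\eta f_j^0-\eta'f_j^n)(2^j\cdot).$$
The first sum lies in $\dot X^\mu$ by the case $\mu+1>0$. The second lies in $x_n^\mu L_q(\mathbb H)$ by scaling, hence in $\dot X^\mu$ by (F6). This proves (5).

Finally, let $w\in\dot X^{\lambda+s}$ and put $\eta_\infty=1-\sum_{j\ge0}\eta(2^jx_n)^2$, which vanishes for $0<x_n\le2$. In $\mathbb H$,
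$$mw=\eta_\infty mw+R\big(m(2^{-j}\cdot)(Sw)_j\big).$$
The interval $[\lambda,\lambda+s]$ meets $(-\sigma,\sigma)$. So (F3) puts the first term in $\dot X^\lambda$ and gives
$$\|m(2^{-j}\cdot)(Sw)_j\|_{X^\lambda}\le C2^{js}\|(Sw)_j\|_{X^{\lambda+s}}.$$
Now apply (5). ∎

The lemma applies, for arbitrarily large $\sigma$, to $m=x_n^{-s}$. It applies with $s=0$ to $m=\chi x_n^\mu$, where $\mu\ge0$ and $\chi\in C_c^\infty(\mathbb R^n)$.

We also need the class
$$Q^\sigma=\{b/x_n:\ b\in C_c^\sigma(\overline{\mathbb H}),\ b(x',0)=0\},\qquad\sigma>0.$$
It is stable under multiplication by $C^\sigma$ and has three further properties.

**(Q1)** *Lemma 1 applies to $m\in Q^\sigma$ with $s=\max(1-\sigma,0)$.* Indeed, $\varepsilon^sm(\varepsilon x)=b_\varepsilon(x)/x_n$ with $b_\varepsilon=\varepsilon^{s-1}b(\varepsilon\cdot)$, and $|b_\varepsilon|\le Cx_n^{1-s}$. If $\sigma\ge1$, then $\nabla b_\varepsilon$ is bounded in $C^{\sigma-1}$. If $\sigma<1$, the $\sigma$-Hölder seminorm of $b_\varepsilon$ is bounded.

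**(Q2)** *If $\sigma>1$ and $g\in Q^\sigma$, then $g\in C^{\sigma-1}$ and $\nabla g\in Q^{\sigma-1}$.* Indeed, $g=\int_0^1(\partial_nb)(x',\theta x_n)\,d\theta$, and $x_n\nabla g=\nabla b-ge_n$ vanishes on $\partial\mathbb H$.

**(Q3)** *Let $\chi\in C_c^{1+\tau}(\overline{\mathbb H})$. Near $\operatorname{supp}\chi$, let $\rho\in C^{1+\tau}$ be positive in $\mathbb H$ and vanish to exactly first order on $\partial\mathbb H$. Then $\chi(\rho/x_n)^\mu\in Q^{1+\tau}$ for every real $\mu$.* Indeed, $G=\rho/x_n$ is positive and $C^\tau$ up to the boundary, and
$$\nabla(x_nG^\mu)=(1-\mu)G^\mu e_n+\mu G^{\mu-1}\nabla\rho\in C^\tau .$$

## 4. The half-space

For $r>\frac1q-1$, put $Y^r=x_n^{-a}X^{a(t)}$. These spaces are the images of the $\overline X^r$ under one injective map, so they form a decreasing interpolation scale.

Call $r$ *noncritical* if $r-k\in I$ for an integer $k\ge0$. From now on $k$ denotes this integer. **For Theorem A only $k=1$ is needed.**

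**Proposition 2.** *For noncritical $r$,*
$$Y^r=\{h\in\mathcal D'(\mathbb H):\ x_n^a\partial^\alpha h\in\dot X^{t-k}\text{ for }|\alpha|\le k\},\tag{6}$$
$$Y^r\cap\dot X^r=x_n^{-a}\dot X^t.\tag{7}$$
*For every $r>\frac1q-1$ and $\chi\in C_c^\infty(\mathbb R^n)$,*
$$K_0B^{r-1/q}\subset Y^r\subset\overline X^r,\qquad \chi x_nY^r\subset\overline X^t.\tag{8}$$

*Proof.* By interpolation it suffices to treat noncritical $r$. Let $Z$ be the right side of (6).

*Step 1: $Z\subset\overline X^r$.* For $h\in Z$, Lemma 1 with $m=x_n^{-a}$ gives $\partial^\alpha h\in\dot X^{r-k}$ for $|\alpha|\le k$. Apply (F2).

*Step 2: $Z\cap\dot X^r=x_n^{-a}\dot X^t$.* For $h\in\dot X^r$ and $|\alpha|\le k$, Leibniz' rule gives
$$\partial^\alpha(x_n^ah)-x_n^a\partial^\alpha h=\sum_{j=1}^{\alpha_n}c_j\,x_n^{-(j-a)}\partial^{\alpha-je_n}h\in\dot X^{t-k}.\tag{9}$$
The membership follows from Lemma 1, since $j-a>0$ and $\partial^{\alpha-je_n}h\in\dot X^{r-k+j}$.

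If $x_n^ah\in\dot X^t$, then $h\in\dot X^r$ by Lemma 1, and $h\in Z$ by (9).

Conversely, let $h\in Z\cap\dot X^r$ and $w=x_n^ah$. By Lemma 1, $w$ is locally in $\dot X^r$. Its derivatives on $\mathbb R^n$ of order at most $k$ are therefore locally in $\dot X^{r-k}$, and by (F4) they are determined by their restrictions to $\mathbb H$. By (9) they lie in $\dot X^{t-k}$. Thus $w\in\dot X^t$ by (F2).

*Step 3: Poisson terms.* Let $\mathcal P^\lambda\subset\overline X^\lambda$ consist of the finite sums $\sum_jx_n^jK_0\varphi_j$ with $\varphi_j\in B^{\lambda-j-1/q}$. The trace $\gamma_0\partial_n^i(x_n^jK_0\varphi)$ is $0$ for $i<j$ and $j!\,\varphi$ for $i=j$. Removing the $k$ traces in (F4) one after another gives
$$\overline X^r=\dot X^r+\mathcal P^r.\tag{10}$$

For $f\in L_q(\mathbb H)$, the Fourier transform of $y_+^{a-1}e^{-y\langle\xi'\rangle}$ gives
$$(\Xi^{-a}e^+f)(\cdot,x_n)=\frac1{\Gamma(a)}\int_0^{x_n}y^{a-1}e^{-yA}f(\cdot,x_n-y)\,dy.$$
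For $f=x_n^jK_0\varphi$ this is a beta integral, equal to $\frac{j!}{\Gamma(a+j+1)}x_n^af$. The resulting identity extends to $\varphi\in B^{\lambda-j-1/q}$, $\lambda>\frac1q-1$, by mollifying $\varphi$ and using (F5) at a slightly smaller index. Hence
$$\Xi^{-a}e^+\mathcal P^\lambda=x_n^a\mathcal P^\lambda\qquad(\lambda>\tfrac1q-1).\tag{11}$$

Since $\partial_nK_0=-K_0A$, differentiation maps $\mathcal P^\lambda$ to $\mathcal P^{\lambda-1}$. Also $\mathcal P^{r-k}\subset\dot X^{r-k}$, because $r-k\in I$. So for $|\alpha|\le k$,
$$x_n^a\partial^\alpha\mathcal P^r\subset x_n^a\mathcal P^{r-k}\subset\Xi^{-a}\dot X^{r-k}=\dot X^{t-k}.$$
That is, $\mathcal P^r\subset Z$.

*Step 4: conclusion.* We have $\mathcal P^r\subset Z\subset\overline X^r$. By (10), Step 2 and (11),
$$Z=(Z\cap\dot X^r)+\mathcal P^r=x_n^{-a}\big(\dot X^t+x_n^a\mathcal P^r\big)=x_n^{-a}\Xi^{-a}e^+\big(\dot X^r+\mathcal P^r\big)=Y^r.$$
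This proves everything except the last inclusion in (8). For that, let $h\in Y^r$ and $|\alpha|\le k$. Then $\partial^\alpha(\chi x_nh)$ is the sum of $\chi x_n^{1-a}(x_n^a\partial^\alpha h)\in\dot X^{t-k}$ and lower-order terms in $\overline X^{r-k+1}\subset\overline X^{t-k}$. Apply (F2). ∎

In particular, $Y^r$ and $X^t$ agree locally in the interior of $\mathbb H$.

## 5. Change of coordinates and the structure theorem

In this section we assume
$$0<r<\tau+\tfrac1q,\qquad t<1+\tau.\tag{12}$$

**Lemma 3.** *Let $\Phi:V\to V'$ be a $C^{1+\tau}$ diffeomorphism of open subsets of $\mathbb R^n$ that maps $V\cap\mathbb H$ onto $V'\cap\mathbb H$. Let $g\in Q^{1+\tau}$ have support in $V$. Then $h\mapsto g\,(h\circ\Phi)$ is bounded on $Y^r$.*

*Proof.* By interpolation we may take $r$ noncritical. By (12), $\sigma:=1+\tau-k$ is positive and $t-k<\sigma$. For $|\alpha|\le k$, the chain rule gives
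$$x_n^a\partial^\alpha\big(g\,(h\circ\Phi)\big)=(x_n/\Phi_n)^a\sum_{|\beta|\le k}c_\beta\cdot(x_n^a\partial^\beta h)\circ\Phi.\tag{13}$$
Each $c_\beta$ is a sum of products of one derivative of $g$ with derivatives of $\Phi$, all of order at most $k$. So $c_\beta\in Q^\sigma$ by (Q2). For $|\beta|=k$ only $g$ and $D\Phi$ occur, so $c_\beta\in Q^\tau$.

Formula (13) extends from smooth $h$ to $h\in X^t_{\rm loc}(\mathbb H)$ by mollification and (F3), since $t-k>-1$ and the derivatives of $h$ of order less than $k$ are functions.

By (6), we must show that the right side of (13) is in $\dot X^{t-k}$. Locally, this space is preserved by composition with $\Phi$, by (F3), and by the factor $(x_n/\Phi_n)^a$, by (Q3) and (Q1). If $k\le\tau$, then $\sigma\ge1$, so each $c_\beta$ preserves it too, and we are done. This case covers Theorems A and C.

If $k>\tau$, the terms with $|\beta|=k$ are handled in the same way, using $c_\beta\in Q^\tau$. For the others, note that $r-\tau\in I$ and $Y^r\subset Y^{r-\tau+k-1}$. Applying (6) to the latter space gives $x_n^a\partial^\beta h\in\dot X^{t-\tau}$ for $|\beta|<k$. By (Q1), $c_\beta$ maps $\dot X^{t-\tau}$ to $\dot X^{t-k}$. ∎

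Put $h=u/d^a$ and, in a chart, $G=(d\circ\kappa^{-1})/x_n$. Then
$$x_n^{-a}\,(\chi u)\circ\kappa^{-1}=G^a\,(\chi h)\circ\kappa^{-1}.\tag{14}$$
By (Q3), Lemma 3 with $\Phi=\mathrm{id}$ lets us insert or remove any power of $G$. With $\Phi$ a transition map, it lets us change the chart and the cutoff. A partition of unity therefore gives
$$u\in X^{a(t)}(\overline\Omega)\iff h\in X^t_{\rm loc}(\Omega)\text{ and }(\chi h)\circ\kappa^{-1}\in Y^r\text{ for all charts and all }\chi\in C_c^\infty(U).\tag{15}$$
For the same reason, all finite covers give equivalent norms, and
$$f\in Y^r\implies d^a\chi\,(f\circ\kappa)\in X^{a(t)}(\overline\Omega).\tag{16}$$

**Proof of Theorems A and B(i).** By (15) and (8), $u\in X^{a(t)}(\overline\Omega)$ implies $h\in\overline X^r(\Omega)$. So $\gamma_0^a$ is bounded. By (8) and (16), $K^a$ is bounded, and $\gamma_0^aK^a\psi=\sum\tilde\chi_i\chi_i\psi=\psi$. This proves B(i).

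In Theorem A we have $k=1$. Thus $\gamma_0^au=0$ exactly when all the functions (14) lie in $Y^r\cap\dot X^r$. By (7), the kernel of $\gamma_0^a$ is $\dot X^t(\overline\Omega)$, and (1) follows.

Finally, (2) is (6) with $k=1$, transported by (15). Indeed, the coefficients $G^{\pm a}$, $D\kappa^{\pm1}$ and $\nabla\chi$ that arise are $C^\tau$, and $-1<t-1<\tau$, so (F3) applies. ∎

## 6. Powers of the distance and gradient estimates

**Proof of Theorem B(ii).** In a chart, $d^{\pm s}$ becomes $x_n^{\pm s}G^{\pm s}$. After a cutoff, Lemma 1 applies to each factor, by (Q3) and (Q1). In the interior, use (F3). ∎

**Proof of Theorem C.** Put $t=2a+\nu$, so $1<t<\tau$ and (12) holds. In the smooth case take $\tau$ finite and large. We use the following regularity theorems.

- If $q<\infty$ and $u\in\dot H_q^a(\overline\Omega)$, then $(Pu)|_\Omega\in\overline X^\nu(\Omega)$ if and only if $u\in X^{a(t)}(\overline\Omega)$ [AG, Theorem 1.1].
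- The same holds for $q=\infty$ and $u\in e^+L_\infty(\Omega)$ when $\Omega$ and $P$ are smooth [G14, Theorem 3.2].

They apply to our solutions. Indeed, by (F4), (F5) and Sobolev embedding,
$$H_p^{a(2a)}(\overline\Omega)\subset\dot H_p^{a+a/(2p)}(\overline\Omega)\subset\dot H^a_{p_1}(\overline\Omega),\qquad p_1=p\big/\big(1-\tfrac a{2n}\big),$$
so iteration raises $p$ to any finite exponent not exceeding $q$. For $q=\infty$, this makes $u$ bounded.

The closed graph theorem now gives
$$\|u\|_{X^{a(t)}(\overline\Omega)}\le CM.$$
For $q<\infty$ it first gives this with $\|u\|_{\dot H_q^a}$ in place of $\|u\|_{L_q}$, and one then interpolates between $L_q$ and $\dot H_q^{a+a/(2q)}$. The embedding of $X^{a(t)}(\overline\Omega)$ in $L_q$ is compact, so $\|u\|_{L_q}$ can be dropped under uniqueness.

*Proof of (3).* Let $h=u/d^a$. By (15), (8) and Lemma 3, we have $h\in\overline X^r(\Omega)\subset\overline X^{t-1}(\Omega)$ and $d\,h\in\overline X^t(\Omega)$. Since $\nabla d\in C^\tau$,
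$$d^{1-a}\nabla u=\nabla(d\,h)-(1-a)h\nabla d\in\overline X^{t-1}(\Omega).$$

*Proof of (4).* Here $r<1+\frac1q$. The operators $x_n^a$ and $x_n^a\nabla$ map $Y^r$ to $\dot X^{t-1}$. For $r>\frac1q$ this is (6). For $r<\frac1q$ we have $Y^r=x_n^{-a}\dot X^t$, and it follows from Lemma 1 and
$$x_n^a\nabla(x_n^{-a}w)=\nabla w-a\,e_nw/x_n.$$
The case $r=\frac1q$ follows by interpolation. As in the proof of (2), we obtain $d^a\nabla h\in\dot X^{2a-1+\nu}(\overline\Omega)$. Multiply by $d^{-(2a-1-s)}$ and use Theorem B(ii).

For $q=\infty$ and finite $\tau$, apply (3) and (4) with a finite exponent $p\ge2n/\varepsilon$ and with $\max(\nu-\varepsilon/2,0)$ in place of $\nu$. Then use $H_p^\lambda\subset C_*^{\lambda-n/p}$. ∎

## 7. The extra condition in Theorem B(i) cannot be dropped

Suppose $t<1+\tau$ but $\beta:=r-\frac1q>\tau$. Choose $\lambda\in(\tau,\beta)$. Let $\Omega\subset\mathbb R^2$ be a bounded $C^{1+\tau}$ domain whose boundary contains an arc of the graph of $\zeta$, where
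$$\zeta'(x)=\sum_{j\ge1}2^{-j\lambda}\cos(2^jx).$$
This Weierstrass function is $C^\tau$, but it is not in $B^\beta$ on any interval.

Assume that some $u\in X^{a(t)}(\overline\Omega)$ has $\gamma_0(u/d^a)=1$. At a point of the arc, take the chart provided by the definition of the space, with graph function $\tilde\zeta$. By (8), which has no upper restriction on $r$, the trace of (14) lies in $B^\beta$. Near the point, this trace equals
$$G^a|_{x_2=0}=\big(1+(\tilde\zeta')^2\big)^{-a/2}.$$

The arc contains no segment, so there is a subinterval where $\tilde\zeta'\ne0$. There $\tilde\zeta'$ is a smooth function of this bounded trace, hence locally in $B^\beta$. Rotating the axes replaces the slope by a smooth function of it and changes the variable by a $C^{1+\tau}$ map. Since $\beta<1+\tau$, it follows that $\zeta'\in B^\beta$ on some interval, a contradiction.

Thus nonzero constants are not in the range of $\gamma_0^a$, and no right inverse exists.

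For $q<\infty$ and noninteger $\tau$, the choice $\lambda=\tau$ also rules out $\beta=\tau$. The only case of [G26, Theorem 1.1] neither proved nor refuted here is the borderline $\beta=\tau\in\mathbb N$. It lies outside the ranges of the structure theorem and the gradient estimates.
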